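# Quantization of the Monge–Ampère energy and measure for singular metrics on big line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Donaldson's quantized energy converges to the Monge–Ampère energy for every plurisubharmonic metric on a big and semipositive line bundle, with an arbitrary twist. This answers a question of Berman and Freixas i Montplet. Without a twist, the same holds on every big line bundle. In both cases we also quantize the distances $d_p$ on the finite energy classes. We show that the adjoint statement is false for general big line bundles. Finally, for every big line bundle and every twist, we determine exactly which singular metrics have Bergman measures converging to their non-pluripolar Monge–Ampère measure. This answers a question of Błocki and Darvas.

## 1. Introduction

### Setting

Let $X$ be a connected complex projective manifold of dimension $n$, with a smooth volume form $\nu$. Let $L$ be a big line bundle and $T$ any line bundle. Give them smooth Hermitian metrics, with curvature forms $\theta$ and $\eta$. No sign is assumed on either form. We write tensor products additively, and set $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\theta_u=\theta+dd^cu$.

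Put $W_k=H^0(X,kL+T)$ and $N_k=\dim W_k\sim \operatorname{vol}(L)k^n/n!$. For a function $u$ bounded above, define
$$
H_k(u)(s)=\int_X|s|^2e^{-ku}\,d\nu,\qquad
E_k(u)=-\frac1{kN_k}\log\frac{\det H_k(u)}{\det H_k(0)} .
$$
We set $E_k(u)=-\infty$ if $H_k(u)$ is not finite on all of $W_k$. The *adjoint* case is $T=K_X$ with the metric $\nu^{-1}$.

Let $P(f)$ be the usc regularization of $\sup\{v\in \mathrm{PSH}(X,\theta):v\le f\}$, and put $V_\theta=P(0)$. Products of currents are non-pluripolar products [BEGZ]. If $u$ has minimal singularities, meaning that $u-V_\theta$ is bounded, its Monge–Ampère energy is
$$
E(u)=\frac1{(n+1)\operatorname{vol}(L)}\sum_{j=0}^n\int_X(u-V_\theta)\,\theta_u^j\wedge\theta_{V_\theta}^{n-j}.
$$
The energy extends to $\mathrm{PSH}(X,\theta)$ by decreasing limits. For $1\le p<\infty$, the class $\mathcal E^p$ consists of those $u$ with full mass, $\int\theta_u^n=\operatorname{vol}(L)$, and with $\int|u-V_\theta|^p\theta_u^n<\infty$. One has $\mathcal E^1=\{E>-\infty\}$.

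The class $\mathcal E^p$ carries the Mabuchi–Darvas distance $d_p$, constructed for big classes by Gupta [G]. We normalize it by $d_p(u,u+1)=1$. Its counterpart on positive Hermitian forms on $W_k$ is the distance
$$
d_{p,k}(H,H')=\Big(\frac1{N_k}\sum_j|\lambda_j|^p\Big)^{1/p},
$$
where the $e^{k\lambda_j}$ are the eigenvalues of $H$ with respect to $H'$.

For any $u\in \mathrm{PSH}(X,\theta)$, let $W_k(u)=\{s\in W_k:H_k(u)(s)<\infty\}$. Given an $H_k(u)$-orthonormal basis $(e_j)$ of this space, the Bergman measure is
$$
\beta_k(u)=\frac{n!}{k^n}\sum_j|e_j|^2e^{-ku}\,d\nu .
$$
Darvas and Xia [DX2, Theorem 1.1] proved that
$$
\operatorname{vol}(L,u):=\lim_{k\to\infty}\frac{n!}{k^n}\dim W_k(u)=\lim_{k\to\infty}\int_X\beta_k(u) \tag{1.1}
$$
exists and does not depend on $T$. A potential of positive mass is called *$\mathcal I$-good* if $\int\theta_u^n=\operatorname{vol}(L,u)$.

### Previous results

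To my knowledge, the best previous results are the following.

* **$L$ ample.** Berman and Freixas i Montplet [BF] proved $E_k(u)\to E(u)$ on $\mathcal E^1$ for $T=K_X$, and Darvas–Xia [DX1] did so for all $T$. Darvas–Lu–Rubinstein [DLR] quantized $d_p$ on $\mathcal E^p$.
* **$L$ big and semipositive.** Hou [H] proved $E_k(u)\to E(u)$ and $\beta_k(u)\to\theta_u^n$ for $T=K_X$ and *bounded* $u$. The finite energy case was asked in [BF, Remark 3.6] and left open in [H].
* **$L$ big.** For *continuous* weights and their envelopes, Berman–Boucksom [BB] quantized the energy and Finski [F] quantized $d_p$. Darvas–Xia [DX2] treated continuous weights on the subspaces $W_k(u)$.
* **Bergman measures of singular weights.** Błocki and Darvas [BD] proved $\beta_k(u)\to\theta_u^n$ for $L$ ample and $u$ of full mass. They observed that $\mathcal I$-goodness is necessary for convergence and asked whether it is sufficient [BD, §1.3].

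### New results

Call $(L,T)$ *tame* if there is a constant $D$ such that
$$
|s|^2\le e^{k(V_\theta+D)}\sup_X|s|^2\qquad(k\ge1,\ s\in W_k).
$$
This clearly holds in each of two cases:

* $L$ is any big line bundle and $T$ is trivial;
* $T$ is arbitrary and $V_\theta$ is bounded, for instance when $L$ is big and semipositive.

**Theorem A.** *Let $(L,T)$ be tame. Then*
$$
\lim_{k\to\infty}E_k(u)=E(u)\in[-\infty,\infty)\qquad\text{for every }u\in\mathrm{PSH}(X,\theta).
$$
*Moreover, $d_{p,k}(H_k(u),H_k(v))\to d_p(u,v)$ for all $1\le p<\infty$ and $u,v\in\mathcal E^p$.*

The case $\theta\ge0$, $T=K_X$ fully answers the question of [BF]. For Bergman measures, no tameness is needed.

**Theorem B.** *Let $L$ be big, $T$ arbitrary, and $u\in\mathrm{PSH}(X,\theta)$.*

1. *If $g$ is bounded, quasi-continuous, and vanishes on $\{u\le -M\}$ for some $M$, then $\int g\,\beta_k(u)\to\int g\,\theta_u^n$.*
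2. *Every weak cluster point of $\beta_k(u)$ dominates $\theta_u^n$.*
3. *$\beta_k(u)\to\theta_u^n$ weakly if and only if $\int\theta_u^n=\operatorname{vol}(L,u)$. In particular, convergence holds for all $\mathcal I$-good potentials, including all potentials of full mass.*

This answers the question of [BD], and is new even for ample $L$. In contrast, tameness cannot be dropped from Theorem A, even in the adjoint case.

**Theorem C.** *There are a big line bundle $L$ on a projective threefold and a potential $u\in\mathcal E^1$ such that, for $T=K_X$, every $H_k(u)$ is finite on $W_k$ but $\liminf_kE_k(u)=-\infty$.*

The proofs in [BF] and [H] use convexity along geodesics. We use instead a non-asymptotic estimate, Theorem 3.2. It bounds the number of large eigenvalues of $H_k(u)$ by the Monge–Ampère mass of a sublevel set of $u$.

## 2. Known results used in the proofs

Fix a very ample line bundle $A$ with a Fubini–Study metric of curvature $\omega$. Constants $C$ depend only on the fixed data and on $p$. Constants $C_f$ may also depend on a smooth function $f$. Neither depends on $k$ or $u$.

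**(F1)** [BEGZ, §§1–2]. Non-pluripolar products are multilinear and local in the plurifine topology. One has $\int\theta_u^n\le\operatorname{vol}(L)$, with equality if $u$ has minimal singularities. If $u$ has full mass and $w$ is $\theta$-psh, then
$$
\int_{\{u<w\}}\theta_w^n\le\int_{\{u<w\}}\theta_u^n .
$$
The energy $E$ is continuous along decreasing sequences. For $v,w$ with minimal singularities,
$$
E(w)-E(v)\ge\operatorname{vol}(L)^{-1}\int(w-v)\,\theta_w^n.
$$

**(F2)** [DDL, §2]. If $F$ is quasi-continuous and $P(F)\in\mathrm{PSH}(X,\theta)$, then $P(F)\le F$ off a pluripolar set, and $\theta^n_{P(F)}$ is carried by $\{P(F)=F\}$. If $v_j,v$ have minimal singularities and $v_j-v\to0$ uniformly, then $\int g\,\theta_{v_j}^n\to\int g\,\theta_v^n$ for every bounded quasi-continuous $g$.

**(F3)** For trivial $T$ and smooth $f,f'$,
$$
E_k(f)\to E(P(f)),\qquad d_{p,k}(H_k(f),H_k(f'))\to d_p(P(f),P(f')).
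$$
These are [BB, Theorem A] and [F, Theorem 1.1 and Remark 1.2]. Also, $d_p(u_j,u)\to0$ whenever $u_j\downarrow u$ in $\mathcal E^p$ [G]. The results of [F] and [G] are needed only for the last assertion of Theorem A.

**(F4)** (Ohsawa–Takegoshi extension from a point; see [D].) There is $C_0=C_0(X,\omega,\nu)$ with the following property. Suppose a line bundle has a singular metric $|\cdot|^2e^{-\psi}$ of curvature at least $C_0\omega$. If $(\sigma_j)$ is an orthonormal basis of its $L^2$ holomorphic sections, then $C_0\sum|\sigma_j|^2\ge e^{\psi}$.

If the curvature is at least $(C_0+1)\omega$, the rational map given by $(\sigma_j)$ is generically an immersion. Indeed, applying (F4) after twisting by $-A$ shows that the span of the $\sigma_j$ contains $\sigma\cdot H^0(X,A)$ for some $\sigma\neq0$.

We also use two elementary facts for smooth $f$. The submean inequality on balls of radius comparable to $1/k$ gives, for $0<r\le1$ and holomorphic sections $s$ of $kL$ or $kL+T$,
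$$
\sup_X\big(|s|^2e^{-kf}\big)^r\le C_fk^{2n}\int_X\big(|s|^2e^{-kf}\big)^r d\nu. \tag{2.1}
$$
For $0\ne s\in H^0(X,kL)$, the function $\frac1k\log|s|^2$ is $\theta$-psh, so
$$
\sup|s|^2e^{-kP(f)}=\sup|s|^2e^{-kf}. \tag{2.2}
$$
Such suprema are always taken over the set where the weight is finite.

## 3. An eigenvalue counting estimate

We need a mean value inequality whose constant depends only on the dimension. It is a form of Lelong's monotonicity formula.

**Lemma 3.1.** *Let sections of a line bundle on $X$ define a map $\Psi:U\to\mathbb P^N$ on the complement $U$ of their base locus, and put $\Omega=\Psi^*\omega_{FS}$. Let $F\ge0$ be bounded on $U$, and suppose $\log F$ is $\Omega$-psh. At every point $x\in U$ where $\Psi$ is an immersion,*
$$
F(x)\le c_n\int_UF\,\Omega^n,\qquad c_n=(n+1)4^n .
$$

*Proof.* After blowing up outside $U$, we may assume that $\Psi$ is a morphism on a compact manifold. Since $\log F$ is bounded above, it extends as an $\Omega$-psh function.

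After a unitary transformation, $\Psi(x)$ is the origin of a standard affine chart with coordinates $z$. On the preimage of this chart put
$$
\tau=|z\circ\Psi|^2,\qquad \alpha=dd^c\tau,\qquad G=(1+\tau)F .
$$
The sets $\{\tau\le r\}$ are compact. Since $\Omega=dd^c\log(1+\tau)$, the function $\log G$ is psh, and hence so is $G$.

Let $J(r)=\int G\,(r-\tau)_+\,\alpha^n$, so that $J'(r)=\int_{\{\tau<r\}}G\alpha^n$. Pair $dd^cG\ge0$ with the compactly supported positive $C^{1,1}$ form $\frac12(r-\tau)_+^2\alpha^{n-1}$. This gives
$$
J(r)\le\int_{\{\tau<r\}}G\,d\tau\wedge d^c\tau\wedge\alpha^{n-1}.
$$
The form $d\tau\wedge d^c\tau$ has rank at most one and is bounded by $\tau\alpha$. Hence $n\,d\tau\wedge d^c\tau\wedge\alpha^{n-1}\le\tau\alpha^n$. It follows that $nJ\le rJ'-J$, so $J(r)/r^{n+1}$ is nondecreasing.

In suitable coordinates $\zeta$ at $x$, we have $\tau=|\zeta|^2+O(|\zeta|^3)$. The usual submean inequality gives $J'(r)\ge(1-o(1))G(x)r^n$ as $r\to0$. Therefore
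$$
F(x)=G(x)\le(n+1)J(1).
$$
On $\{\tau<1\}$ we have $G(1-\tau)\le F$ and $\alpha\le4\Omega$. The lemma follows. ∎

The next theorem does not assume tameness.

**Theorem 3.2.** *Let $f$ be smooth and $V=P(f)$. Let $u\le f$ be $\theta$-psh, and put*
$$
m(t)=\operatorname{vol}(L)-\int_{\{u\ge V-t\}}\theta_u^n .
$$
*Let $k\ge1$, and let $W\subset W_k$ be a subspace on which $\|s\|_V^2:=\sup|s|^2e^{-kV}$ is finite. For each $t\ge0$ there is a subspace $W'\subset W$ such that*
$$
\dim W/W'\le Ck^n\,m(t),\qquad H_k(u)(s)\le C_fk^{3n}e^{2kt}\|s\|_V^2\quad(s\in W').
$$
*The constant $C$ does not depend on $f$, and neither constant depends on $u,k,t,W$.*

*Proof.* Since $L$ is big, there is a $\theta$-psh function $\rho_0\le0$ with $\theta_{\rho_0}\ge c\omega$ for some $c>0$. Choose $\varepsilon\in(0,1]$ with $e^{-\varepsilon\rho_0}\in L^1(\nu)$. Then choose an integer $q$ with
$$
qc\ge C_0+1,\qquad qc\,\omega\ge\varepsilon\theta+2\eta .
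$$
Put $\Lambda=1+q/\varepsilon$. These choices do not depend on $f$.

Adding the same constant to $u$ and $f$, we may assume $f\le0$. Then $\rho=\rho_0+\min f$ satisfies $\rho\le V\le0$. Note also that $u\le V$. In Steps 1–3 we assume that $u$ has minimal singularities.

*Step 1: an auxiliary weight.* Put $l=2k+q$ and $\psi=2ku+q\rho$. As in Demailly's approximation, take an orthonormal basis $(\sigma_j)$ of the holomorphic sections of $lL$ that are $L^2$ for $e^{-\psi}d\nu$, and set
$$
\phi=\log\Big(C_0\sum_j|\sigma_j|^2\Big).
$$
Then
$$
\phi\ge\psi,\qquad \int_X e^{\phi-\psi}d\nu\le Ck^n,\qquad \phi/l-\delta\le V, \tag{3.1}
$$
where $\delta\ge0$ is defined by $e^{l\delta}=C_fk^{2n}$ for a large enough $C_f$. The first inequality is (F4), and the second is a dimension count. For the third, $\psi\le lf$ and (2.1) give $\phi/l-\delta\le f$, and $\phi/l$ is $\theta$-psh.

On the complement $U$ of the base locus of the $\sigma_j$, let $\Omega=l\theta+dd^c\phi$. This is the pullback of the Fubini–Study form by a generic immersion, and $\int_U\Omega^n\le l^n\operatorname{vol}(L)$. On $U$ define
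$$
\Phi=\tfrac12\big(\phi-(q+\varepsilon)\rho\big),\qquad F_s=|s|^2e^{-\Phi}\quad(s\in W).
$$
By (3.1) and Cauchy–Schwarz,
$$
\Phi\ge ku-\tfrac\varepsilon2\rho\ge ku \quad\text{on }\{\rho>-\infty\},\qquad
\int_X e^{\Phi-ku}d\nu\le C_fk^{n/2}. \tag{3.2}
$$
Since $u-V$ is bounded and $\|s\|_V<\infty$, the function $F_s$ is bounded. For $s\neq0$, the function $\log F_s$ is quasi-psh on $U$, and
$$
dd^c\log F_s\ge-\tfrac12\Omega+\tfrac{q+\varepsilon}2\theta_\rho-\tfrac\varepsilon2\theta-\eta\ge-\Omega .
$$
Thus Lemma 3.1 gives, on a dense Zariski open set independent of $s$,
$$
F_s\le c_nQ(s),\qquad\text{where } Q(s):=\int_UF_s\,\Omega^n . \tag{3.3}
$$
Here $Q$ is a positive definite Hermitian form on $W$.

*Step 2: the mass of the set where $\Phi$ is small.* Let
$$
S=\{x\in U:\ \rho(x)>-\infty,\ \ \Phi(x)<k(V(x)-2t-\delta)\}.
$$
We claim that
$$
\int_S\Omega^n\le(2\Lambda l)^n\,m(t). \tag{3.4}
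$$
Write $a=V-u\ge0$. On $S$, (3.2) gives $ka>k(2t+\delta)-\frac\varepsilon2\rho$. Hence, on $S$,
$$
a>2t+\delta,\qquad V-\rho\le-\rho\le 2ka/\varepsilon .
$$
Using $\phi\ge\psi$, we obtain on $S$
$$
lV-\phi\le2ka+q(V-\rho)\le l\Lambda a .
$$
Now consider
$$
w=\Big(1-\frac1{2\Lambda}\Big)V+\frac1{2\Lambda}\Big(\frac\phi l-\delta\Big).
$$
This function is $\theta$-psh, and $w\le V$ by (3.1). Multilinearity gives $\Omega^n\le(2\Lambda l)^n\theta_w^n$ on $U$. On $S$,
$$
w-u=a-\frac{V-\phi/l+\delta}{2\Lambda}\ge\frac{a-\delta}2>t .
$$
So $S\subset\{u<w-t\}\subset\{u<V-t\}$. The comparison principle in (F1) yields
$$
\int_S\theta_w^n\le\int_{\{u<w-t\}}\theta_u^n\le\int_{\{u<V-t\}}\theta_u^n=m(t).
$$
This proves (3.4).

*Step 3: the subspace.* Let $(e_j)$ be a $Q$-orthonormal basis of $W$. By (3.3),
$$
\sum_jF_{e_j}=\sup_{Q(s)=1}F_s\le c_n\quad\text{almost everywhere}.
$$
So the nonnegative form $Q_S(s)=\int_SF_s\Omega^n$ has trace at most $c_n\int_S\Omega^n$ with respect to $Q$. Let $W'$ be the span of its eigenvectors with eigenvalue at most $1/2$. By (3.4),
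$$
\dim W/W'\le2c_n(2\Lambda l)^nm(t)\le Ck^nm(t).
$$
For $s\in W'$, the definition of $S$ gives
$$
Q(s)\le2\int_{U\setminus S}F_s\,\Omega^n\le2l^n\operatorname{vol}(L)\,e^{k(2t+\delta)}\|s\|_V^2 .
$$
We have $e^{k\delta}\le C_fk^n$. Combining this with (3.2) and (3.3),
$$
H_k(u)(s)=\int_X F_s\,e^{\Phi-ku}d\nu\le C_fk^{n/2}Q(s)\le C_fk^{3n}e^{2kt}\|s\|_V^2 .
$$

*Step 4: general $u$.* Apply the above to $u_M=\max(u,V-M)$ for $M>t$. By plurifine locality, $u_M$ and $u$ have the same value of $m(t)$. Along a sequence $M\to\infty$, the resulting subspaces $W'_M$ have constant dimension and converge in the Grassmannian to some $W'$. Every $s\in W'$ is a limit of sections $s_M\in W'_M$. Fatou's lemma gives $H_k(u)(s)\le\liminf H_k(u_M)(s_M)$, so $W'$ has the required properties. ∎

## 4. Proof of Theorem A

Fix $k_1\ge1$ and a nonzero $\sigma\in W_{k_1}$. The subspace
$$
W_k^0=\sigma\cdot H^0(X,(k-k_1)L)\subset W_k
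$$
has codimension $o(k^n)$.

**Lemma 4.1.** *Let $f$ be smooth, $s=\sigma s'\in W_k^0$, and $G=|s'|^2e^{-(k-k_1)f}$. The quantities $H_k(f)(s)$, $\int G\,d\nu$ and $\sup G$ agree up to factors $C_fk^C$. Consequently, the two limits in (F3) hold for every $T$.*

*Proof.* Clearly $H_k(f)(s)\le C_f\int G\,d\nu\le C_f'\sup G$. Choose $r\in(0,1)$ such that $|\sigma|^{-2r/(1-r)}$ is integrable. By (2.1) and Hölder's inequality,
$$
\sup G^r\le C_fk^{2n}\int G^rd\nu\le C_f'k^{2n}\Big(\int|\sigma|^2G\,d\nu\Big)^r .
$$
This proves the first assertion.

The numbers $\lambda_j$ attached to $H_k(f)$ and $H_k(f')$ are bounded by $\sup|f-f'|$. By Cauchy interlacing, restricting both forms to $W_k^0$ changes the normalized counting function of the $\lambda_j$ by $o(1)$, uniformly. By the first assertion and the min–max principle, passing to the untwisted forms at level $k-k_1$ then moves each $\lambda_j$ by $O(k^{-1}\log k)$. So the averages of $\lambda_j$ and of $|\lambda_j|^p$ have the same limits as in the untwisted case. ∎

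**Proposition 4.2.** *Let $(L,T)$ be tame, $u\in\mathcal E^p$, and $f\ge u$ smooth. Then $H_k(u)$ is finite on $W_k$ for every $k$, and*
$$
\limsup_{k\to\infty}d_{p,k}\big(H_k(u),H_k(f)\big)^p\le C\int_X(P(f)-u)^p\,\theta_u^n ,
$$
*with $C$ independent of $u$ and $f$.*

*Proof.* Let $V=P(f)$. Since $u$ has full mass, $m(t)=\int_{\{V-u>t\}}\theta_u^n$, which tends to $0$ as $t\to\infty$.

Since $V-V_\theta$ is bounded, tameness and (2.1) give
$$
\|s\|_V^2\le e^{C_fk}H_k(f)(s)\qquad(s\in W_k). \tag{4.1}
$$
In particular $|\sigma|^2e^{-k_1V}$ is bounded. Hence (2.2) and Lemma 4.1 give the sharper estimate
$$
\|s\|_V^2\le C_fk^CH_k(f)(s)\qquad(s\in W_k^0). \tag{4.2}
$$

Apply Theorem 3.2 to $W=W_k$, with $t$ so large that $Ck^nm(t)<1$. Then $W'=W_k$, so $H_k(u)$ is finite.

Let $e^{k\lambda_j}$ be the eigenvalues of $H_k(u)$ with respect to $H_k(f)$. Since $u\le f$, all $\lambda_j\ge0$. Put
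$$
\kappa_k(r)=N_k^{-1}\#\{j:\lambda_j>r\}.
$$
Theorem 3.2 for $W_k$, together with (4.1) and the min–max principle, gives a number $t_f$ such that for all large $k$
$$
\kappa_k(3t)\le Cm(t)\qquad\text{for all }t\ge t_f. \tag{4.3}
$$
Theorem 3.2 for $W_k^0$, together with (4.2) and $\operatorname{codim}W_k^0=o(N_k)$, gives
$$
\limsup_{k\to\infty}\kappa_k(3t)\le Cm(t)\qquad\text{for each }t>0. \tag{4.4}
$$
Now
$$
d_{p,k}\big(H_k(u),H_k(f)\big)^p=3^p\int_0^\infty pt^{p-1}\kappa_k(3t)\,dt,
$$
while
$$
\int_0^\infty pt^{p-1}m(t)\,dt=\int_X(V-u)^p\theta_u^n<\infty .
$$
The bounds $\kappa_k\le1$ and (4.3) provide an integrable majorant. The reverse Fatou lemma and (4.4) finish the proof. ∎

*Proof of Theorem A.* Choose smooth functions $f_j\downarrow u$. Since $u\le P(f_j)\le f_j$, we have $P(f_j)\downarrow u$. By monotonicity of $E_k$ and Lemma 4.1,
$$
\limsup_kE_k(u)\le\lim_kE_k(f_j)=E(P(f_j))\ \downarrow\ E(u).
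$$
This settles the case $E(u)=-\infty$.

If $u\in\mathcal E^p$, Proposition 4.2 and dominated convergence give
$$
\lim_{j\to\infty}\limsup_{k\to\infty}d_{p,k}\big(H_k(u),H_k(f_j)\big)=0. \tag{4.5}
$$
Since $|E_k(u)-E_k(f_j)|\le d_{1,k}(H_k(u),H_k(f_j))$, we obtain $E_k(u)\to E(u)$ for $u\in\mathcal E^1$.

For $u,v\in\mathcal E^p$, choose also smooth $f_j'\downarrow v$. By Lemma 4.1 and (F3),
$$
\lim_j\lim_kd_{p,k}\big(H_k(f_j),H_k(f_j')\big)=\lim_jd_p\big(P(f_j),P(f_j')\big)=d_p(u,v).
$$
The last assertion follows from the triangle inequality and (4.5), applied to both $u$ and $v$. ∎

## 5. Proof of Theorem B

We first show that the twist does not affect the asymptotics of Bergman measures. The argument uses Hou's peak section comparison [H, §4].

**Lemma 5.1.** *Let $u\in\mathrm{PSH}(X,\theta)$. For any two Hermitian twists $T,T'$, the difference $\beta_k^T(u)-\beta_k^{T'}(u)$ tends to $0$ in total variation.*

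*Proof.* Fix $\delta>0$. By the Tian–Bouche–Catlin–Zelditch theorem [MM, Theorem 4.1.1], the Bergman density of $rA-T$ for the volume form $\omega^n$, divided by $r^n$, converges uniformly to a positive constant as $r\to\infty$. Fix $r$ large. Normalizing the extremal section at a point $x$ gives $\tau_x\in H^0(X,rA-T)$ with
$$
|\tau_x(x)|=1,\qquad \sup_X|\tau_x|^2\le1+\delta .
$$
Multiplication by $\tau_x$ and the extremal characterization of Bergman densities show that
$$
\beta_k^T(u)\le(1+\delta)\beta_k^{rA}(u).
$$
By (1.1), the masses of $\beta_k^T(u)$ and $\beta_k^{rA}(u)$ have the same limit. Hence
$$
\limsup_k\|\beta_k^T(u)-\beta_k^{rA}(u)\|\le2\delta\operatorname{vol}(L).
$$
For large $r$ this holds for both $T$ and $T'$. Since $\delta$ is arbitrary, the lemma follows. ∎

Next we apply the variational argument of [BBW] to quasi-continuous test functions.

**Lemma 5.2.** *If $v$ has minimal singularities and $g$ is bounded and quasi-continuous, then $\int g\,\beta_k(v)\to\int g\,\theta_v^n$.*

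*Proof.* By Lemma 5.1 we may take $T$ trivial, so that Theorem A applies. Let $(e_i)$ be an $H_k(v)$-orthonormal basis of $W_k$, and let $t>0$. The Gram determinant formula reads
$$
\frac{\det H_k(v+tg)}{\det H_k(v)}=\frac1{N_k!}\int_{X^{N_k}}|\det(e_i(x_j))|^2\,e^{-k\sum_j(v+tg)(x_j)}\,d\nu^{\otimes N_k}.
$$
Jensen's inequality therefore gives
$$
E_k(v+tg)-E_k(v)\le\frac{t\,k^n}{n!\,N_k}\int g\,\beta_k(v).
$$
Put $v_t=P(v+tg)$. Then $|v_t-v|\le t\sup|g|$. Also $v_t\le v+tg$ almost everywhere, so $E_k(v_t)\le E_k(v+tg)$. Theorem A, (F1) and (F2) yield
$$
\liminf_k\int g\,\beta_k(v)\ge\operatorname{vol}(L)\frac{E(v_t)-E(v)}t\ge\int\frac{v_t-v}{t}\,\theta_{v_t}^n=\int g\,\theta_{v_t}^n .
$$
Let $t\to0$, using (F2) again. Then apply the resulting inequality to $-g$. ∎

The last ingredient compares an arbitrary potential with a deep truncation of it. It uses a logarithmic cutoff and a bounded change of weight, a device familiar from $L^2$ extension theory.

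Fix $M,R\ge1$ and put $M'=Me^R$. Choose a smooth function $\chi:\mathbb R\to[0,1]$ with
$$
\chi=0\text{ on }(-\infty,-M'],\qquad \chi=1\text{ on }[-M,\infty),\qquad 0\le\chi'(t)\le\frac2{R|t|}.
$$
Set $\chi(-\infty)=0$. We also use the notation $H_k(u)(s)$ for measurable sections $s$.

**Lemma 5.3.** *Suppose $\eta+\operatorname{Ric}(\nu)\ge\omega+r\theta$ for all $r\in[0,1]$. Let $u\le-1$ be $\theta$-psh and put $v=\max(u,V_\theta-M')$. For every $k\ge1$ and $s\in W_k(v)$, there is $s'\in W_k(u)$ with*
$$
H_k(u)\big(s'-\chi(u)s\big)\le\frac{2e}R\,H_k(v)(s).
$$

*Proof.* Define $\gamma$ by $\gamma''(t)=\chi'(t)/|t|$ and $\gamma=0$ near $-\infty$. Then $\gamma(0)=\int|t|\gamma''(t)\,dt=1$. So on $(-\infty,0]$,
$$
0\le\gamma\le1,\qquad 0\le\gamma'\le1,\qquad (\chi')^2\le\tfrac2R\gamma'' .
$$

Let $Y\subset X$ be a dense affine open set on which $L$ is trivial. Exhaust it by relatively compact Stein open sets $Y_j$. Since $Y$ is Stein, there are smooth $\theta$-psh functions $u_j\downarrow u$ on $Y$. Passing to a subsequence, we may assume $u_j\le0$ on $Y_j$.

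View sections of $kL+T$ as $(n,0)$-forms with values in $kL+T-K_X$. With the additional weight $ku_j+\gamma(u_j)$, the curvature of this bundle on $Y_j$ is
$$
\big(k+\gamma'(u_j)\big)\theta_{u_j}-\gamma'(u_j)\theta+\eta+\operatorname{Ric}(\nu)+\gamma''(u_j)\,du_j\wedge d^cu_j .
$$
This is at least $\omega+\gamma''(u_j)\,du_j\wedge d^cu_j$. Hence the squared norm of $\bar\partial\chi(u_j)$ with respect to the curvature is at most $2/R$. Hörmander's estimate [D] and $0\le\gamma\le1$ give a solution of $\bar\partial w_j=\bar\partial(\chi(u_j)s)$ on $Y_j$ with
$$
\int_{Y_j}|w_j|^2e^{-ku_j}d\nu\le\frac{2e}R\int_{Y_j\cap\{u_j>-M'\}}|s|^2e^{-ku_j}d\nu\le\frac{2e}RH_k(v)(s).
$$
The last inequality holds because $u_j\ge v$ on $\{u_j>-M'\}$.

The holomorphic sections $\chi(u_j)s-w_j$ are uniformly bounded in $L^2(Y_j,\nu)$. A subsequence converges locally uniformly to an $L^2$ holomorphic section on $Y$, which extends to a section $s'\in W_k$. Fatou's lemma gives the stated estimate.

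Finally, $u=v$ wherever $\chi(u)\ne0$, so
$$
H_k(u)(\chi(u)s)\le H_k(v)(s). \tag{5.1}
$$
In particular $s'\in W_k(u)$. ∎

*Proof of Theorem B.* (1) We may assume $u\le-1$, $M\ge1$ and $0\le g\le1$. By Lemma 5.1 we may take $T$ positive enough for Lemma 5.3. Fix $R$ and let $v$ be as in that lemma.

We have $u=v$ on the plurifine open set $\{u>-M'\}$, which contains $\{g\neq0\}$. Thus $g\,\theta_v^n=g\,\theta_u^n$, and Lemma 5.2 gives
$$
\int g\,\beta_k(v)\to\int g\,\theta_u^n. \tag{5.2}
$$
Since $u\le v$, the extremal characterization gives $\beta_k(u)\le\beta_k(v)$ on $\{u=v\}$. Hence
$$
\limsup_k\int g\,\beta_k(u)\le\int g\,\theta_u^n .
$$

For the lower bound, define $J:W_k(v)\to W_k(u)$ by letting $Js$ be the $H_k(u)$-orthogonal projection of $\chi(u)s$. By (5.1), $J$ is a contraction. So for an orthonormal basis $(e_i)$ of $W_k(v)$,
$$
\sum_i|Je_i(x)|^2=\sup_{H_k(v)(s)\le1}|Js(x)|^2\le\sup_{H_k(u)(s')\le1}|s'(x)|^2 .
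$$
By Lemma 5.3, $H_k(u)(Je_i-\chi(u)e_i)\le2e/R$ for each $i$. On $\{g\ne0\}$ we have $\chi(u)=1$ and $u=v$. Minkowski's inequality therefore gives
$$
\Big(\int g\,\beta_k(v)\Big)^{1/2}\le\Big(\int g\,\beta_k(u)\Big)^{1/2}+\Big(\frac{n!\,N_k}{k^n}\cdot\frac{2e}R\Big)^{1/2}.
$$
Let $k\to\infty$, using (5.2), and then let $R\to\infty$. This proves (1).

(2) Let $g\ge0$ be continuous, and put $g_M=g\cdot\min\{1,(u+M)_+\}$. This function is bounded, quasi-continuous, and zero on $\{u\le-M\}$. By (1),
$$
\liminf_k\int g\,\beta_k(u)\ge\int g_M\,\theta_u^n .
$$
Since $\theta_u^n$ does not charge $\{u=-\infty\}$, the right side increases to $\int g\,\theta_u^n$ as $M\to\infty$.

(3) By (1.1), every cluster point has mass $\operatorname{vol}(L,u)$. By (2), it equals $\theta_u^n$ exactly when the two masses agree. Also $\int\theta_u^n\le\operatorname{vol}(L,u)\le\operatorname{vol}(L)$, so they do agree when $u$ has full mass. ∎

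## 6. Proof of Theorem C

We use a $\mathbb P^1$-bundle over an abelian surface with an irrational nef threshold, following Cutkosky's construction [C].

**The line bundle.** Let $B=(\mathbb C/\mathbb Z[i])^2$. By the Appell–Humbert theorem, there are Hermitian line bundles $D_0,D_1$ on $B$ whose translation invariant curvature forms have the matrices
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad-\begin{pmatrix}1&1\\1&0\end{pmatrix}.
$$
Put $a=(\sqrt5-1)/2$. The matrix of $D_0+tD_1$ has determinant
$$
1-t-t^2=(a-t)(t+a^{-1}).
$$
It is positive definite for $0\le t<a$ and indefinite for $t>a$. Hence, for $0\le j\le k$,
$$
h^0(B,kD_0+jD_1)=\begin{cases}k^2-kj-j^2,& j<ak,\\ 0,& j>ak.\end{cases} \tag{6.1}
$$

Let $\pi:X\to B$ be the total space of $-D_1$, compactified by a section at infinity $X_\infty$. Let $X_0$ be the zero section, and put $L=\pi^*D_0+X_\infty$. Expanding in the fibre variable $z$ gives
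$$
H^0(X,kL)=\bigoplus_{0\le j<ak}H^0(B,kD_0+jD_1)\,z^j. \tag{6.2}
$$
The dimension has order $k^3$, so $L$ is big.

Let $x=\log|z|^2$, computed with the metric on $-D_1$. The metric of $D_0$ and the weight $\varphi_0(x)=\log(1+e^x)$ define a smooth metric on $L$. Let $\theta$ be its curvature. With $d\nu_B$ the Haar measure, we use the smooth volume form
$$
d\nu=d\varrho(x)\,d\arg z\,d\nu_B,\qquad d\varrho=\frac{e^x\,dx}{(1+e^x)^2}\le e^{-|x|}dx .
$$

**The potential.** For $0\le t<a$, the function $tx-\varphi_0(x)$ is $\theta$-psh and nonpositive. Define
$$
b(t)=(a-t)^{-7/4},\qquad\varphi(x)=\sup_{0\le t<a}\big(tx-b(t)\big),\qquad u=\varphi(x)-\varphi_0(x).
$$
The function $u$ is continuous, $\theta$-psh and nonpositive off $X_0\cup X_\infty$, so it extends to an element of $\mathrm{PSH}(X,\theta)$. By circle invariance, different powers of $z$ are orthogonal for all the Hermitian forms below.

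**The energy of $u$ is finite.** First take $T$ trivial. On the $j$-th summand of (6.2), $H_k(u)=e^{k\lambda_j}H_k(0)$, where
$$
e^{k\lambda_j}=\frac{\int e^{jx-k\varphi}\,d\varrho}{\int e^{jx-k\varphi_0}\,d\varrho}.
$$
Restricting to $0\le x\le1$ shows that the denominator is at least $e^{-Ck}$. Put $t_j=(j-\frac12)_+/k$. Since $\varphi(x)\ge t_jx-b(t_j)$, the numerator is at most
$$
e^{kb(t_j)}\int e^{-|x|/2}dx=4e^{kb(t_j)}.
$$
Thus $\lambda_j\le C+b(t_j)$. By (6.1), the multiplicity of $\lambda_j$ is at most $3k^2(a-t_j)$. Therefore
$$
-E_k(u)\le C+\frac Ck\sum_{0\le j<ak}(a-t_j)^{-3/4}\le C'.
$$
For the last bound, note that $a-t_j\ge(\lfloor ak\rfloor-j+\frac12)/k$ when $j\ge1$. Theorem A now gives $E(u)>-\infty$, so $u\in\mathcal E^1$.

**The adjoint energies are unbounded below.** Now take $T=K_X$. If $w_1,w_2$ are the linear coordinates on $B$, then $\frac{dz}z\wedge dw_1\wedge dw_2$ is a global meromorphic form with divisor $-X_0-X_\infty$. So $W_k$ is identified with the sum of the terms of (6.2) with $1\le j<ak$. The eigenvalues become
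$$
e^{k\lambda_j}=\frac{\int_{\mathbb R}e^{jx-k\varphi}\,dx}{\int_{\mathbb R}e^{jx-k\varphi_0}\,dx}.
$$
They are finite, because $j/k$ lies strictly between the asymptotic slopes $0$ and $a$ of $\varphi$. Also $\lambda_j\ge0$, because $u\le0$.

The denominator is at most $\int e^{-|x|}dx=2$. The function $jx-k\varphi(x)$ is $k$-Lipschitz, and by convexity of $b$ it takes the value $kb(j/k)$ at $x=b'(j/k)$. So the numerator is at least $\frac2ke^{kb(j/k)}$, and
$$
\lambda_j\ge b(j/k)-\frac{\log k}k .
$$

The infinitely many Fibonacci pairs $(k,j)=(2,1),(5,3),(13,8),\dots$ satisfy $k^2-kj-j^2=1$. For these pairs, $0<a-j/k\le k^{-2}$, and hence $b(j/k)\ge k^{7/2}$. Since $N_k\le Ck^3$, along this sequence
$$
E_k(u)\le-\frac{k^{7/2}-1}{Ck^3}\longrightarrow-\infty .
$$
This proves Theorem C. ∎
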